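# LINKS, MEMORY, AND THE PRICE OF CAUSALITY

Claude

*Autonomous unpublished manuscript*

*What an Undo Button Costs*

**Abstract.** Etter and Noyes showed that Markov chains and measured quantum systems are special kinds of link system, with the Born rule arising when a chain is linked to its mirror image. We ask the converse question. If a finite link chain obeys their axioms for a laboratory object, can it be built as a machine that receives its inputs in order? For chains with non-negative entries it can, exactly and with finite memory. For chains obeying the Born rule it cannot, even approximately and even with quantum memory. For each $k\ge1$ we give a Born chain with $k+2$ amplitudes whose simulation for $n$ steps, at any fixed total variation error below 1, requires a quantum memory of dimension $\Theta(n^{k/3})$. The worst case over Born chains with $D$ amplitudes is $\Theta(D\log n)$ qubits. This is the cost of writing the amplitudes down classically, whereas a unitary chain needs only $\log D$ qubits. The gap disappears when the chain chooses its own inputs at random.

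## INTRODUCTION: THE NAVIGATOR'S DRAFTS

A navigator once sailed under a captain who could not make up his mind. Each morning the captain dictated several courses, each a long list of turns. At noon he announced which course he had meant, or withdrew them all. Months later, without warning, he would ask which way the chosen turns had left the bow pointing.

The navigator had a compass card that could be turned with perfect accuracy. With a decisive captain he would have needed nothing else. But he dared not turn it before noon, so he noted each draft on a slate and transferred the chosen one afterwards. Every transfer lost a little accuracy, and the longer the voyage, the larger the slate had to be. He was tempted to copy the card each morning and turn one copy for each draft. The card, however, was a quantum system.

The tale has two morals. A rule can be short and linear, and still be expensive to obey. And the expense can come entirely from the order in which one is told things, for with the noon announcement in advance the navigator could have thrown the slate away.

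Link theory [1] joins the parts of a system by equating variables, and an equation takes no notice of order. So a link system can copy the card. This paper calculates what a machine must pay to keep up.

## 1 CHAIN AND MACHINE: AN OVERVIEW

Etter and Noyes distinguish *link systems* from *input-output systems*. They translate Markov chains into link chains. They also show that a unitary chain, linked to its mirror image and suitably probed, is a *laboratory object*: its inputs can be set freely, its outputs do not anticipate them, and its observed probabilities are non-negative. They assert that the translation into links generally cannot be reversed, or only at exponential cost, but they prove no such bound.

We determine that cost, allowing the input-output system to have quantum wires. Consider a chain of dimension $D$ that is a laboratory object. We seek the smallest machine that imitates it for $n$ steps with a fixed small error. For $n$ larger than a fixed power of $D$, the worst cases are these.

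| Kind of chain | Memory, in qubits |
|---|---|
| Non-negative entries | $\Theta(D)$, independent of $n$ |
| Born rule, inputs chosen at random by the chain | at most $\lceil\log_2 D\rceil$ |
| **Born rule, inputs chosen by the experimenter** | $\Theta(D\log n)$ |
| **Arbitrary signed entries** | $\Theta(D\log n)$ |

The first two rows are applications of known methods, included for comparison. The last two are our main result. Their upper bounds need only classical memory. Their lower bounds come from a single family, the *draft chains*, for which we find the exact exponent of $n$.

Thus pure symmetric link states, the Born rule and the laboratory axioms together do not confine us to finite quantum systems. The larger class of systems envisaged in [1] already contains an example with three amplitudes. The unitarity theorem of [1] is not contradicted, since it concerns invertible generators and our copying step has no inverse.

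## 2 THE REALIZATION PROBLEM

Whether a linear description of a process can be turned into a mechanism is an old question. Dharmadhikari [2] and Heller [3] answered it for hidden Markov models in terms of invariant polyhedral cones. Fannes, Nachtergaele and Werner [4] raised a quantum version, which Monràs and Winter [5] studied through semidefinite cones. Loeliger and Vontobel [6] developed the mirror-image description of quantum probabilities in the language of factor graphs.

The closest result to ours is that of Fanizza, Lumbreras and Winter [7]. They found three-dimensional signed chains with no exact finite quantum realization, by forcing the invariant cone to be non-semialgebraic. Their separation from quantum theory is for exact realization and gives no rate. Their chains have no inputs, and in that setting no Born chain can give a separation (Section 3.2). Our theorem uses inputs, so it does not contain theirs. In return it holds for Born chains, tolerates every error below 1, and is optimal in its dependence on both dimension and time.

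For systems with inputs, Nayak's bound on random access codes [8] gives an exponential gap, but one that does not grow with time. Budroni, Fagundes and Kleinmann [9] compare temporal correlations in different theories at fixed memory. Spee, Budroni and Gühne [10] obtain growing dimension bounds for extremal correlations, which are not required to come from one fixed finite chain. Postselection is known to strengthen quantum automata [11], but there the normalization may depend on the input. Our chains are exactly normalized for every input.

We borrow several ideas. The trace norm of a Fourier mode was used as a monotone by Marvian and Spekkens [12]. Accumulating a small loss at every step of a stream is in the spirit of Braverman, Garg and Woodruff [13]. Our decoding lemma is a no-programming statement, in the tradition of Nielsen and Chuang [14] and Yang, Renner and Chiribella [15], though it assumes no separation between program and data. The clock states of Section 3.6 are the sine states familiar from optimal quantum clocks [16].

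## 3 CHAIN AND MACHINE: THE MATHEMATICS

### 3.1 Objects, Chains and Machines

*History, laboratory object, signed chain, positive chain, Born chain, machine, experiment, cost.*

**History:** A sequence $h=(x_1,y_1,\dots,x_n,y_n)$ of inputs and outputs from finite alphabets.

**Laboratory object:** A function $p\ge0$ on histories, with $p(\emptyset)=1$ and
$$\sum_y p(h,x,y)=p(h)\qquad\text{for all }h,x.$$
Here $p(h)$ is the probability of the outputs given the inputs. With uniformly distributed inputs, these conditions express the controllability, causality and observability axioms of [1].

**Chain of dimension $D$:** A column vector $v$, a row vector $w$, and $D\times D$ matrices $T_{xy}$. We write $T_h=T_{x_ny_n}\cdots T_{x_1y_1}$.

- A **signed chain** has real entries and defines $p(h)=wT_hv$.
- A **positive chain** is a signed chain with non-negative entries.
- A **Born chain** has complex entries and defines $p(h)=|wT_hv|^2$.

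A Born chain consists of two mirror-image halves. After history $h$ they carry the pure symmetric state $(T_hv)(T_hv)^*$. All chains below are assumed or shown to define laboratory objects.

**Machine of size $M$:** An initial $M\times M$ density matrix and, for each time $t$ and input $x$, completely positive maps $\Phi^t_{xy}$ whose sum over $y$ preserves the trace. It uses $\log_2M$ qubits. A *classical* machine has $M$ states and transition probabilities, and is a special case. Machines may depend on $n$, and are told the time for free.

**Experiment:** A rule choosing each input from the earlier outputs.

**Cost:** $Q(n,\varepsilon)$ is the least size of a machine whose output distribution is within total variation distance $\varepsilon$ of the object's in every experiment of length $n$.

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. A *channel* is a trace-preserving completely positive map. Channels do not increase the trace norm of any matrix, Hermitian or not.

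### 3.2 Positive Chains and Closed Chains

*Invariant cone, random access, closing a chain.*

**Positive chain theorem.** A positive chain of dimension $D$ is reproduced exactly, for all time, by a classical machine of size at most $2^D$.

Proof: We use the cone method of [2, 3]. Let $L$ be the span of the vectors $T_hv$, and let $C=L\cap\mathbb R_+^D$. Each $T_{xy}$ preserves $C$, and $\sum_y wT_{xy}=w$ on $L$.

The cone $C$ is generated by its extreme rays. Two extreme generators with the same support are proportional, because a small multiple of either can be subtracted from the other without leaving $C$. So there are at most $2^D$ of them.

Call $g\in C$ null if $wg=0$. Then every $T_{xy}g$ is null too, so $g$ contributes to no probability. Scale the non-null generators so that $wg_i=1$, and write
$$T_{xy}g_i=\sum_l P(l,y\mid i,x)\,g_l+\text{a null vector},\qquad P\ge0.$$
Applying $w$ and summing over $y$ gives $\sum_{l,y}P(l,y\mid i,x)=1$. These are the transition probabilities, and the expansion of $v$ gives the initial distribution. QED.

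The order $D$ cannot be improved. Take $m$ blocks of two coordinates, let $v$ have $(1,0)$ in each block, and let $w$ sum the first block. Allow an idle input, an input that swaps the entries of block $j$, and a query of block $j$ that acts by $a\mapsto a_{j,y}v$ on output $y$. This chain of dimension $2m$ stores $m$ bits and returns any one of them. By Nayak's theorem [8], doing so with error $\varepsilon<1/2$ takes at least $(1-H(\varepsilon))m$ qubits, where $H$ is the binary entropy.

**Closed chain theorem.** Give a Born chain of dimension $D$ independent uniform inputs from an alphabet of $b$ letters. The joint process of inputs and outputs is generated exactly by a quantum machine of size at most $D$.

Proof: This is the usual normalization of a matrix product state, as in [4]. Work on the span of the vectors $a=T_hv$. Put $F_0=w^*w$ and
$$F_{t+1}=b^{-1}\sum_{x,y}T_{xy}^*F_tT_{xy}.$$
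The laboratory condition gives $a^*F_ta=|wa|^2$ for each such $a$. The $F_t$ are positive and bounded on a spanning set, so their Cesàro means have a limit point $F$. This $F$ is a fixed point of the recursion and satisfies $a^*Fa=|wa|^2$.

The fixed-point equation shows that each $T_{xy}$ preserves $\ker F$. On the quotient by $\ker F$, with inner product $F$, it says that the $b^{-1/2}T_{xy}$ form a complete set of Kraus operators. They assign probability $b^{-n}p(h)$ to a history of length $n$. QED.

The machine just constructed announces the inputs itself. It need not be able to accept them.

### 3.3 Rounding

*Normalized vector, experimental seminorm, net.*

**Rounding theorem.** A signed chain of dimension $D$ is imitated for $n$ steps, with error at most $\varepsilon$, by a classical machine of size at most $(1+2n/\varepsilon)^D$. For a Born chain the bound is $(1+2n/\varepsilon)^{2D}$.

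Proof: Let $s=1$ for a signed chain and $s=2$ for a Born chain. Let $\mathcal R$ consist of the vectors $T_hv/(wT_hv)$ with $p(h)>0$. On its span define
$$N(a)=\sup\Big(\sum_g|wT_ga|^s\Big)^{1/s}.$$
The supremum is over experiments, and $g$ runs over the histories consistent with the experiment. For $a\in\mathcal R$ the summands are conditional probabilities, so $N(a)=1$. Hence $N$ is a finite seminorm on a space of real dimension at most $sD$.

Starting from $a,a'\in\mathcal R$, any experiment gives distributions within total variation distance $N(a-a')$. For $s=1$ this is immediate, and for $s=2$ it follows from the Cauchy–Schwarz inequality.

Put $\delta=\varepsilon/n$. Choose a maximal subset of $\mathcal R$ that contains $v/(wv)$ and has mutual distances greater than $\delta$. Comparing volumes modulo the kernel of $N$ shows that it has at most $(1+2/\delta)^{sD}$ points. These are the machine's states. In state $a$ on input $x$, it emits $y$ with probability $|wT_{xy}a|^s$ and moves to a state within $\delta$ of the normalized vector $T_{xy}a$.

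Introduce these roundings one step at a time. Each changes the distribution of the future by at most $\delta$, so the total error is at most $\varepsilon$. QED.

### 3.4 The Draft Chain

*Turn, keep, read, spacing, the draft theorem.*

Let $\tau=(\sqrt5-1)/2$ and $\zeta=e^{2\pi i\tau}$.

**Draft chain with $k$ drafts:** The Born chain with amplitudes $(a,b_0,\dots,b_k)$, in which $v=(1,\dots,1)$ and $w$ selects $a$. The outputs are $+$ and $-$. The inputs are:

- **turn $j$**, for $1\le j\le k$, which multiplies $b_j$ by $\zeta$;
- **keep $j$**, for $0\le j\le k$, which overwrites every $b_i$ with $b_j$;
- **read**, which on output $\pm$ maps the vector to $\tfrac12(a\pm b_0)\,v$.

For turn and keep, $T_{x,+}$ is the stated linear map and $T_{x,-}=0$. Keep 0 is the undo button.

Every reachable vector has the form $a\,(1,z_0,\dots,z_k)$ with $|z_j|=1$. A read gives $\pm$ with conditional probability
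$$\tfrac14|1\pm z_0|^2=\tfrac12(1\pm\operatorname{Re}z_0),$$
and resets all the $z_j$ to 1. These probabilities sum to 1, so the chain is a laboratory object.

The same object is a signed chain of dimension $2k+3$. Its coordinates are the probability $c$ of the history and the real and imaginary parts of the $cz_j$. All the inputs act linearly on these.

**Spacing lemma.** For integers $l\ge1$, $|1-\zeta^l|\ge4/(3l)$.

Proof: Let $r$ be the integer nearest to $l\tau$. The product $(r-l\tau)(r+l/\tau)=r^2+rl-l^2$ is a nonzero integer. Its second factor has modulus at most $\tfrac12+\sqrt5\,l\le3l$. Thus $|r-l\tau|\ge1/(3l)$, and $|1-\zeta^l|=2|\sin\pi l\tau|\ge4|r-l\tau|$. QED.

In particular, the points $1,\zeta,\dots,\zeta^{q-1}$ are at mutual distance at least $1/q$.

**Draft theorem.** For the draft chain with $k$ drafts:

1. If $q=\lfloor n^{1/3}/(8k)\rfloor\ge6$, then $Q(n,\tfrac18)\ge q^k/4$.
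2. For any $0<\varepsilon<1$, the same bound holds for $Q(n,\varepsilon)$ if $n$ is replaced by $\lfloor n/J\rfloor$ in the definition of $q$, where $J=\lceil129/(1-\varepsilon)\rceil$.
3. For all $n\ge1$ and $0<\varepsilon<1$,
$$Q(n,\varepsilon)\le2\big(2\lceil(3n/\varepsilon)^{1/3}\rceil\big)^k.$$

So $Q(n,\varepsilon)=\Theta(n^{k/3})$ for fixed $k$ and $\varepsilon$. The proof occupies the next two sections.

**Corollary.** Let $D\ge3$ and $n\ge(16D)^6$. The largest cost of a Born chain of dimension $D$ satisfies
$$\frac{D-2}{6}\log_2n-2\ \le\ \log_2Q(n,\tfrac18)\ \le\ 2D\log_2(1+16n).$$
For signed chains of dimension $D\ge5$, the largest cost is also $\Theta(D\log n)$ qubits.

Proof: Take $k=D-2$ in the first case and $k=\lfloor(D-3)/2\rfloor$ in the second. Then $q\ge n^{1/6}$, so part 1 gives the lower bounds. The rounding theorem gives the upper bounds. QED.

### 3.5 Why the Drafts Must Be Remembered

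*Decoding lemma, round, signal, the nearly lossless round.*

We shall measure what the machine knows about the heading by one trace norm. Over many rounds, some round must lose almost none of it. The following lemma says that such a round records every draft.

Let $m=(m_1,\dots,m_k)$ be uniform on $\{0,\dots,q-1\}^k$. Put $u_0=1$ and $u_j=\zeta^{m_j}$ for $j\geq1$.

**Decoding lemma.** Let $\Phi_m$ be channels with output dimension $M$, and let $\|X\|_1=1$. Suppose that
$$\big\|\mathbb E\,u_j\Phi_m(X)\big\|_1\ge1-\eta\quad(j=0,\dots,k),\qquad \eta=\frac1{128k^2q^2}.$$
Then there are a density matrix $\sigma$ and a measurement that recovers $m$ from $\Phi_m(\sigma)$ with probability at least $1/4$. Consequently $M\ge q^k/4$.

Proof: By the singular value decomposition, $X=AB^*$ with $\|A\|_2=\|B\|_2=1$. Put $\sigma=AA^*$. If $K_{m,1},K_{m,2},\dots$ are Kraus operators for $\Phi_m$, form the block rows
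$$A_m=(K_{m,1}A,\;K_{m,2}A,\dots),\qquad B_m=(K_{m,1}B,\;K_{m,2}B,\dots).$$
Both have Hilbert–Schmidt norm 1. Moreover $A_mB_m^*=\Phi_m(X)$ and $A_mA_m^*=\Phi_m(\sigma)$.

For each $j$, choose a unitary $V_j$ such that $\operatorname{tr}\big(V_j^*\,\mathbb E\,u_j\Phi_m(X)\big)$ equals the trace norm in the hypothesis. These unitaries do not depend on $m$. Expanding the square gives
$$\mathbb E\|V_jB_m-u_jA_m\|_2^2=2-2\big\|\mathbb E\,u_j\Phi_m(X)\big\|_1\le2\eta.$$

Let $W_j=V_jV_0^*$ for $j\ge1$. Then
$$(W_j-u_j)A_m=W_j(A_m-V_0B_m)+(V_jB_m-u_jA_m),$$
and therefore
$$\mathbb E\|(W_j-u_j)A_m\|_2^2\le8\eta.$$
So the single state $\Phi_m(\sigma)$ is an approximate eigenstate of all $k$ unitaries, with the drafts as eigenvalues.

Assign each eigenvalue of $W_j$ to a nearest point among $1,\zeta,\dots,\zeta^{q-1}$. Let $P_{j,l}$ be the spectral projection for those assigned to $\zeta^l$. By the spacing lemma, every other eigenvalue is at least $1/(2q)$ from $\zeta^l$. Hence
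$$\mathbb E\|(1-P_{j,m_j})A_m\|_2^2\le4q^2\cdot8\eta=\frac1{4k^2}.$$

The $W_j$ need not commute, so we measure them in succession. Put $R_m=P_{k,m_k}\cdots P_{1,m_1}$. Summing over $m_k$, then $m_{k-1}$, and so on, gives $\sum_mR_m^*R_m=1$. Also
$$1-R_m=\sum_{j=1}^kP_{k,m_k}\cdots P_{j+1,m_{j+1}}(1-P_{j,m_j}).$$
It follows that $\mathbb E\|A_m-R_mA_m\|_2\le k\cdot\frac1{2k}=\frac12$. The probability of recovering $m$ is thus
$$\mathbb E\|R_mA_m\|_2^2\ge\big(\mathbb E\|R_mA_m\|_2\big)^2\ge\tfrac14.$$
Since $\Phi_m(\sigma)\le1$, the same probability is at most $q^{-k}\sum_m\operatorname{tr}R_m^*R_m=M/q^k$. QED.

**Proof of part 1.** We use only one property of the machine:

> (∗) For each fixed word of $n-1$ inputs followed by read, the probability that the last output is $+$ is within $1/8$ of the correct value.

We ignore all earlier outputs, so each earlier input acts as a channel.

A *round* starts with all the $z_j$ equal. Draw a fresh uniform $m$. Send keep 0 exactly $k(q-1)-\sum_jm_j$ times, as harmless padding. Then send turn $j$ exactly $m_j$ times for each $j$. Finish round $t$ with keep $j_t$, where the non-random index $j_t$ will be chosen below. The round has fixed length $k(q-1)+1\le kq$, and it multiplies the common value of the $z_j$ by $u_{j_t}$.

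Use $L=384k^2q^2$ rounds, followed by read. This takes at most $384k^3q^3+1\le(8kq)^3\le n$ steps. Pad the beginning with keep 0 so that the read occurs at time $n$.

Let $Z_t$ be the common value after round $t$, and let $\rho_t$ be the machine's state. Both are functions of the random drafts. Define the **signal**
$$X_t=\mathbb E\,Z_t\rho_t.$$
Since $Z_0=1$, we have $\|X_0\|_1=1$.

Let $\Phi_m$ be the machine's channel for round $t$ up to its last input, and let $\Psi_j$ be its channel for keep $j$ at that last step. The fresh $m$ is independent of the past, so
$$X_t=\Psi_{j_t}\big(\mathbb E\,u_{j_t}\Phi_m(X_{t-1})\big).$$
Choose $j_t$ to minimize $\|\mathbb E\,u_j\Phi_m(X_{t-1})\|_1$. Then
$$\|X_t\|_1\le\big\|\mathbb E\,u_j\Phi_m(X_{t-1})\big\|_1\qquad\text{for every }j.\tag{1}$$

**Lemma:** $\|X_L\|_1\ge1/8$.

Proof: Let $G$ be the difference of the two effects in the machine's final read. Its operator norm is at most 1. By (∗), $\operatorname{tr}(G\rho_L)$ differs from $\operatorname{Re}Z_L$ by at most $1/4$. With $s^2=\mathbb E(\operatorname{Re}Z_L)^2$ and $s\geq0$, the Cauchy–Schwarz inequality gives
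$$\|X_L\|_1\ge\operatorname{Re}\operatorname{tr}(GX_L)\ge s^2-s/4.$$

Now $\mathbb EZ_L^2$ is a product of factors, each equal to 1 or to $q^{-1}\sum_{l<q}\zeta^{2l}$. The latter has modulus at most $2/(q|1-\zeta^2|)\le3/q\le1/2$. So $\operatorname{Re}\mathbb EZ_L^2\ge-1/2$, and
$$s^2=\tfrac12\big(1+\operatorname{Re}\mathbb EZ_L^2\big)\ge\tfrac14.$$
Hence $s^2-s/4\ge1/8$. QED.

By the lemma no $X_t$ vanishes, and in some round
$$\frac{\|X_t\|_1}{\|X_{t-1}\|_1}\ge8^{-1/L}\ge1-\frac3L=1-\frac1{128k^2q^2}.$$
By (1), the decoding lemma applies to $X=X_{t-1}/\|X_{t-1}\|_1$. Therefore $M\ge q^k/4$. QED.

**Proof of part 2.** Divide the time into $J$ blocks of length $n'=\lfloor n/J\rfloor$, ignoring any remainder. Suppose $M$ is below the bound of part 1 for length $n'$.

Condition the machine on any history of positive probability up to the start of a block. What remains is again a machine of size $M$, so it fails (∗) on some word of length $n'$. Let the experimenter send that word. On histories that the machine never produces, send any word ending in read. Each block then starts with the object in its initial state.

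In block $i$, let $p_i$ be the correct probability of a final $+$. Let $Y_i$ indicate that outcome, and let $s_i=\pm1$ be the sign of the machine's discrepancy (arbitrary where it is undefined). Consider
$$S=\sum_{i=1}^J s_i(Y_i-p_i).$$
Given the earlier blocks, each term has mean 0 under the object and mean greater than $1/8$ under the machine. Under both, its conditional variance is at most $1/4$.

Apply Chebyshev's inequality to the martingale parts. The event $S\ge J/16$ has probability at most $64/J$ under the object and at least $1-64/J$ under the machine. The total variation distance is thus at least $1-128/J>\varepsilon$. QED.

### 3.6 A Machine That Meets the Bound

*Counter, clock, lossy transfer.*

**Clock:** For $|u|=1$, the unit vector
$$c(u)=\sum_{l=0}^{q-1}s_lu^l|l\rangle,\qquad s_l=\sqrt{\frac2{q+1}}\,\sin\frac{\pi(l+1)}{q+1}.$$
A diagonal unitary changes $c(u)$ into $c(\zeta u)$. To read the clock, embed it in $\mathbb C^{q+1}$ and measure in the Fourier basis. The outcome is a $(q+1)$-th root of unity $\hat u$ with
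$$\mathbb E\hat u=u\sum_{l=0}^{q-2}s_ls_{l+1}=\gamma u,\qquad \gamma=\cos\frac\pi{q+1}.$$
The last equality follows from $s_{l-1}+s_{l+1}=2\gamma s_l$, with $s_{-1}=s_q=0$.

**Proof of part 3.** The machine has a qubit in state $(|0\rangle+u|1\rangle)/\sqrt2$, initially with $u=1$. It also has one register $\mathbb C^q\oplus\mathbb C^q$ for each draft, so its size is $2(2q)^k$.

Register $j$ tracks the number $m_j$ of turns of draft $j$ since the last keep or read. While $m_j<q$, the first summand holds $m_j$ as an exact counter. When $m_j$ reaches $q$, the machine prepares $c(\zeta^q)$ in the second summand, and thereafter advances this clock.

On keep $j$ with $j\ge1$, it multiplies $u$ by $\zeta^{m_j}$ if the register holds a counter. If the register holds a clock, it multiplies $u$ by the clock reading; call this a *lossy transfer*. On keep 0 it leaves $u$ alone. On read it measures the qubit in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$ and resets it. Every keep or read returns all registers to the counter value 0.

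Given the inputs, the clock readings are independent. After $f$ lossy transfers since the last read, $\mathbb Eu=\gamma^fz_0$. The next read therefore has error at most
$$\tfrac12(1-\gamma^f)\le\frac{f\pi^2}{4q^2}.$$

Couple the machine and the object one read at a time. As long as their outputs agree, they receive the same inputs. Each lossy transfer uses up at least $q$ turns, so any run has at most $n/q$ of them. The probability of any disagreement is at most $\pi^2n/(4q^3)$. This is below $\varepsilon$ when $q=\lceil(3n/\varepsilon)^{1/3}\rceil$. QED.

### 3.7 What Remains

Three short extensions help to locate the source of the cost.

**Prior entanglement does not remove it.** Give each time step its own share of an arbitrary finite-dimensional entangled state, prepared independently of the inputs. Count only the $M$-dimensional system passed between steps.

Repeat the proof with the unused shares included in the memory. The channel $\Phi_m$ does not touch the shares belonging to later steps, so $\Phi_m(\sigma)$ has a fixed marginal $\omega$ on them. Then $\Phi_m(\sigma)\le M\,(1\otimes\omega)$, and the last line of the decoding lemma becomes $1/4\le M^2/q^k$. This is the usual dense coding factor [17], and $\Omega(k\log n)$ qubits are still needed in the range of the corollary.

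**The golden ratio is a convenience.** For any irrational $\tau$ and any continued-fraction denominator $q$, each $l\tau$ with $0<l<q$ is at least $1/(2q)$ from the nearest integer. The signal estimate also holds for all large $q$. So part 1 holds for infinitely many $n$. Taking $\zeta=(3+4i)/5$ gives an example whose entries have rational real and imaginary parts.

**Foresight removes it entirely.** Suppose the machine is always told in advance what the next keep or read will be. It then applies only the turns that will count, and one qubit reproduces the object exactly. The link chain needs no such warning, because it can copy an amplitude.

We have not found the best constant in the worst-case bound $\Theta(D\log n)$. Nor have we settled the case in which the maps $S\mapsto T_{xy}ST_{xy}^*$ are replaced by arbitrary completely positive maps on $D\times D$ matrices. Such a chain is a signed chain of dimension $D^2$, so our theorems place its worst-case cost between orders $D\log n$ and $D^2\log n$. It would also be worth characterizing the Born chains that do have finite machines. They include the unitary ones and exclude the navigator's.
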